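\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,esint,a4wide}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\data}{\mathtt{data}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Harnack inequality for nonlocal double phase equations]{The Harnack inequality for nonlocal double phase equations and its exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11; 47G20; 35B65; 35D30; 35K65}
\keywords{Nonlocal double phase operator; degenerate coefficient; Harnack inequality; nonlocal tail; intrinsic scaling}

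\begin{document}

\begin{abstract}
We study equations driven by the sum of an operator of $(s,p)$-Laplace type and one of $(t,q)$-Laplace type, where $p<q$ and the second is weighted by a bounded coefficient $0\le a\in C^{0,\alpha}$ that may vanish. We prove that the Harnack inequality holds for bounded nonnegative solutions, for all such coefficients, if and only if $sp\le tq\le sp+\alpha$ when $sp\le n$, and if and only if $tq\le sp+\alpha$ when $sp>n$. For $sp\le n$, the global bound on the solution cannot be replaced by a bound in any $L^m$ with $m<\infty$. For $p\ge2$ we also obtain an intrinsic parabolic Harnack inequality, with coefficients merely measurable in time.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Harnack inequality for nonlocal equations whose growth and order both change on the zero set of a coefficient. Given a bounded open set $\Omega\subset\R^n$, we study
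\begin{equation}\label{eq}
\mathcal Lu=0\quad\text{in }\Omega,\qquad \mathcal Lu(x)\coloneqq\mathrm{P.V.}\int_{\R^n}h(x,y,u(x)-u(y))\,dy,
\end{equation}
where
\[
h(x,y,\xi)\coloneqq|\xi|^{p-2}\xi\,K_{sp}(x,y)+a(x,y)|\xi|^{q-2}\xi\,K_{tq}(x,y).
\]
We also study, on an open time interval $I$, the evolution equation
\begin{equation}\label{peq}
\partial_\tau u+\mathcal Lu=0\quad\text{in }\Omega\times I.
\end{equation}
The hypotheses are listed in Section~\ref{setting}. For the model kernels $K_{sp}=|x-y|^{-n-sp}$ and $K_{tq}=|x-y|^{-n-tq}$, equation \eqref{eq} is solved by the minimizers of
\begin{equation}\label{functional}
v\mapsto\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\left(\frac{|v(x)-v(y)|^p}{p|x-y|^{n+sp}}+a(x,y)\frac{|v(x)-v(y)|^q}{q|x-y|^{n+tq}}\right)dx\,dy.
\end{equation}

The local counterpart of \eqref{eq} is the double phase equation
\[
\operatorname{div}\left(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du\right)=0,\qquad 0\le a\in C^{0,\alpha}.
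\]
Colombo and Mingione \cite{CM} developed the regularity theory of its bounded solutions under the condition $q\le p+\alpha$. The corresponding Harnack inequality is due to Baroni, Colombo and Mingione \cite{BCM}.

For nonlocal equations, the natural Harnack inequality contains a tail of the negative part $u_-$ and no tail of $u_+$, so that it takes the classical form when $u\ge0$ in $\R^n$. This formulation goes back to Kassmann \cite{Kas}. It was established for the fractional $p$-Laplacian by Di Castro, Kuusi and Palatucci \cite{DKP}, see also Cozzi \cite{Coz}, and for Orlicz growth in \cite{BKS,CKW}. The linear parabolic case was settled by Kassmann and Weidner \cite{KW}. Intrinsic Harnack inequalities for parabolic equations of fractional $p$-Laplace type have recently appeared in \cite{CDS,Pra,SSY}. All these works treat a single phase.

Equation \eqref{eq} was introduced by De Filippis and Palatucci \cite{DP}. Byun, Ok and Song \cite{BOS} proved H\"older continuity of its locally bounded weak solutions for $s\le t$ and $tq\le sp+\alpha$, and a weak Harnack inequality was obtained in \cite{FZ1}. We know of three results on the full Harnack inequality. Kim \cite{Kim} treats strictly positive coefficients with $tq\le sp$. Lee, Ok and Song \cite[Theorem~1.4]{LOS} allow the coefficient to vanish, but take $p=q$. For $p<q$ and vanishing coefficients, the best available estimate is that of Fang and Zhang \cite{FZ2}, which has the form
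\[
\sup u\lesssim\inf u+(\text{tail of }u_+)+(\text{tail of }u_-).
\]
Because of the tail of $u_+$, it does not bound the supremum of a nonnegative solution by its infimum. Whether such a bound holds has remained open.

Here we answer this question for bounded solutions and all exponents. The answer differs from the local one in two ways when $sp\le n$. The second phase must not be too weak, so that the gap condition becomes two-sided. Moreover, a bound on the solution is needed in the whole space. We also prove a Harnack inequality for \eqref{peq}, which to our knowledge is the first one for parabolic nonlocal double phase equations.

\subsection{Assumptions and main results}\label{setting}
The exponents satisfy
\begin{equation}\label{power}
0<s,t<1<p\le q<\infty .
\end{equation}
The functions $K_{sp}$, $K_{tq}$ and $a$ are measurable and symmetric in $(x,y)$. For some $0<\nu\le1\le L$ and $\alpha\in(0,1]$ we require
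\begin{gather}
\nu\le|x-y|^{n+sp}K_{sp}(x,y)\le L,\qquad \nu\le|x-y|^{n+tq}K_{tq}(x,y)\le L\qquad(x\ne y),\label{kernel}\\
0\le a\le L,\qquad|a(x,y)-a(x',y')|\le L(|x-x'|+|y-y'|)^\alpha.\label{coef}
\end{gather}
In the positive results we also assume that
\begin{equation}\label{gap}
tq\le sp+\alpha.
\end{equation}
In \eqref{peq}, the kernels and the coefficient may depend measurably on $\tau$, with these conditions holding at each time. We do not display this dependence. We write $\data\coloneqq(n,s,t,p,q,\nu,L,\alpha)$.

To a ball $B_r=B_r(x_0)$ we attach the function
\[
g_{B_r}(\xi)\coloneqq\frac{\xi^{p-1}}{r^{sp}}+a(x_0,x_0)\frac{\xi^{q-1}}{r^{tq}},\qquad\xi\ge0.
\]
For $f\ge0$ and $M>0$, we define the tail and its defect by
\begin{align*}
T(f)&\coloneqq\sup_{x\in B_{4r}}\int_{\R^n\setminus B_{4r}}\left(\frac{f(y)^{p-1}}{|y-x_0|^{n+sp}}+a(x,y)\frac{f(y)^{q-1}}{|y-x_0|^{n+tq}}\right)dy,\\
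D_M(f)&\coloneqq\sup_{x\in B_{4r}}\int_{\R^n\setminus B_{4r}}\left(|a(x,y)-a(x_0,y)|\frac{f(y)^{q-1}}{|y-x_0|^{n+tq}}-4LM^{q-p}\frac{f(y)^{p-1}}{|y-x_0|^{n+sp}}\right)_+dy.
\end{align*}

\begin{remark}\label{rem.D}
We always have $D_M(f)\le2T(f)$. Assume \eqref{gap} and $r\le1$. Since $|a(x,y)-a(x_0,y)|\le4Lr^\alpha$, the integrand in $D_M(f)$ vanishes wherever $f(y)^{q-p}\le M^{q-p}$ and $r^\alpha|y-x_0|^{sp-tq}\le1$. The last inequality holds for $4r\le|y-x_0|\le1$, and it holds for all $|y-x_0|\ge4r$ if $sp\le tq$. In particular,
\begin{equation}\label{D0}
sp\le tq\ \text{ and }\ f\le M\text{ in }\R^n\quad\Longrightarrow\quad D_M(f)=0.
\end{equation}
If we only know that $f\le M$ in $B_R$, with $4r\le R\le1$, we still obtain
\[
g_{B_r}^{-1}(D_M(f))\le\left(4Lr^{sp+\alpha}\int_{\R^n\setminus B_R}\frac{f(y)^{q-1}}{|y-x_0|^{n+tq}}\,dy\right)^{1/(p-1)}.
\]
\end{remark}

Weak solutions are defined in Section~\ref{notation}. Our main results are the following.

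\begin{theorem}[Harnack inequality]\label{thm.H}
Assume \eqref{power}--\eqref{gap}. Let $u$ be a weak solution to \eqref{eq} such that $0\le u\le M$ in a ball $B_{4r}\Subset\Omega$ with $r\le1$. Then
\begin{equation}\label{H.general}
\esssup_{B_r}u\le c\essinf_{B_r}u+c\,g_{B_r}^{-1}\big(T(u_-)+D_M(u_+)\big)
\end{equation}
with $c\equiv c(\data,M)$. Suppose in addition that
\begin{enumerate}
\item either $sp\le tq$ and $u\le M$ in $\R^n$,
\item or $sp>n$.
\end{enumerate}
Then
\begin{equation}\label{H.full}
\esssup_{B_r}u\le c\essinf_{B_r}u+c\,g_{B_r}^{-1}(T(u_-)).
\end{equation}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm.S}
Assume \eqref{power} and take the model kernels. In each of the cases below, there are a coefficient $a$ satisfying \eqref{coef} with $L=1$, radii $r_j\le1$, and nonnegative weak solutions $u_j\in L^\infty(\R^n)$ to \eqref{eq} in $B_{5r_j}(0)$ such that
\[
\esssup_{B_{r_j}(0)}u_j>j\essinf_{B_{r_j}(0)}u_j\qquad\text{for all }j\in\mathbb N.
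\]
\begin{enumerate}
\item $tq>sp+\alpha$. Here $u_j\le1$ in $\R^n$.
\item $p<q$ and $tq<sp\le n$. Here $r_j=1$ and $u_j\le1$ in $\R^n$.
\item $p<q$ and $sp\le n$. Here $r_j=1$, $u_j\le1$ in $B_5(0)$, and $u_j\to0$ in $L^m(\R^n)$ for every $1\le m<\infty$.
\end{enumerate}
\end{theorem}

The two theorems immediately give a characterization.

\begin{corollary}
Assume \eqref{power} with $p<q$. The following are equivalent.
\begin{enumerate}
\item For every $M>0$ there is $c\equiv c(\data,M)$ such that $\esssup_{B_r}u\le c\essinf_{B_r}u$ whenever \eqref{kernel} and \eqref{coef} hold, $B_{4r}\Subset\Omega$, $r\le1$, and $u$ is a weak solution to \eqref{eq} with $0\le u\le M$ in $\R^n$.
\item Either $sp\le tq\le sp+\alpha$, or $sp>n$ and $tq\le sp+\alpha$.
\end{enumerate}
\end{corollary}

\begin{theorem}[Parabolic Harnack inequality]\label{thm.P}
Assume \eqref{power}--\eqref{gap} with $p\ge2$, and let $M>0$. There exist $\delta\in(0,1)$ and $c\ge1$, depending only on $\data$ and $M$, with the following property. Let $u$ be a weak solution to \eqref{peq} with $0\le u\le M$ in $B_{4r}\times[\tau_1,\tau_2]\Subset\Omega\times I$, where $r\le1$. Suppose that $k>0$ and $\tau_*\in(\tau_1,\tau_2)$ satisfy
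\begin{equation}\label{intrinsic}
\int_{\tau_1}^{\tau_*}g_{B_r}(k)\,d\tau=\int_{\tau_*}^{\tau_2}g_{B_r}(k)\,d\tau=\frac{\delta k}2,\qquad
\int_{\tau_1}^{\tau_2}\big(T(u_-)+D_M(u_+)\big)\,d\tau\le\delta k.
\end{equation}
Then
\[
\essinf_{B_r}u(\cdot,\tau_2)\le k\quad\Longrightarrow\quad\esssup_{B_r\times(\tau_*,\tau_2)}u\le ck .
\]
\end{theorem}

\begin{remark}
If $sp\le tq$ and $0\le u\le M$ everywhere, the last condition in \eqref{intrinsic} is automatic. The choice $k=\essinf_{B_r}u(\cdot,\tau_2)$, when this number is positive and the intrinsic cylinder lies in the domain, gives a Harnack inequality without waiting time. If $a$ does not depend on $\tau$, that cylinder has height $\delta k/g_{B_r}(k)$. We do not treat \eqref{peq} for $p<2$, and we make no claim about the constants as $s,t\to1$.
\end{remark}

The key idea comes from Lee, Ok and Song \cite{LOS}. In the proof of their Lemma~5.4, the oscillation of the coefficient is absorbed by the other phase not only inside the ball, but also in the tail. Consequently, all points of the ball feel the same far field up to a constant. This plays the role of the upper jump smoothness condition of the linear theory \cite{ChKW}. For $p<q$, the absorption at a distant point $y$ costs the factor
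\[
r^\alpha\,|y-x_0|^{sp-tq}\,u_+(y)^{q-p}.
\]
It can be large because $r$ is small, because $y$ is far away, or because $u(y)$ is large. These three possibilities correspond to the three cases of Theorem~\ref{thm.S}.

We do not pass through a weak Harnack inequality with a small exponent, which is the source of the mismatch of exponents discussed in \cite{FZ2}. Instead, we compare both the infimum and the supremum with one quantity $F$, the sum of the average of $g_{B_r}(u)$ and the smallest far field. Both comparisons follow from a single De Giorgi lemma, several ingredients of which are known.
\begin{itemize}
\item The favourable nonlocal term in the energy estimate comes from \cite{CCV,Coz}.
\item Time-dependent levels that absorb a tail were used in \cite{KW}. For a single phase, positivity is generated from the tail by time-dependent barriers in \cite{Pra}, and by moving levels in \cite[Lemma~3.2]{CDS}, where the approach is credited to Liao. Lemma~\ref{lem.low} is a double phase version of that argument.
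\item In place of the Sobolev inequality we use the interaction between a set and its complement, as in \cite{SV}. We apply it on each time slice, so no time regularity of $a$ is needed.
\end{itemize}

Section~\ref{sec.pre} contains the definitions and the estimates that compare the two phases. The De Giorgi lemma is proved in Section~\ref{sec.DG} and applied in Section~\ref{sec.pos}. Theorems~\ref{thm.H} and \ref{thm.P} are proved in Section~\ref{sec.main}, and Theorem~\ref{thm.S} in Section~\ref{sec.sharp}.

\section{Preliminaries}\label{sec.pre}
\subsection{Notation and function spaces}\label{notation}
Unless we say otherwise, $c\ge1$ depends only on $\data$ and $M$, balls are centred at $x_0=0$, and $g\coloneqq g_{B_r}$. Set $H(x,y,\xi)\coloneqq\xi\,h(x,y,\xi)$, which is even and convex in $\xi$, and
\begin{align*}
\cH(f;U)&\coloneqq\int_U\int_UH(x,y,f(x)-f(y))\,dx\,dy,\\
\cE(f,\varphi)&\coloneqq\frac12\int_{\R^n}\int_{\R^n}h(x,y,f(x)-f(y))(\varphi(x)-\varphi(y))\,dx\,dy.
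\end{align*}
For $\psi=g$ or $\psi=h(x,y,\cdot)$, and for $\xi,\xi'\ge0$ and $\lambda\ge1$, we will often use
\begin{equation}\label{hom}
\lambda^{p-1}\psi(\xi)\le\psi(\lambda\xi)\le\lambda^{q-1}\psi(\xi),\qquad\psi(\xi+\xi')\le2^{q-1}(\psi(\xi)+\psi(\xi')).
\end{equation}

A measurable function $u:\R^n\times I\to\R$ is a \emph{weak solution} to \eqref{peq} if it belongs to $C(I;L^2_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(\Omega\times I)$, satisfies
\begin{equation}\label{class}
\int_J\left[\cH(u;U)+\sup_{x\in U}\int_{\R^n}\left(\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}+a(x,y)\frac{|u(y)|^{q-1}}{(1+|y|)^{n+tq}}\right)dy\right]d\tau<\infty
\end{equation}
for all open $U\Subset\Omega$ and $J\Subset I$, and
\[
\int_I\left(-\int_\Omega u\,\partial_\tau\varphi\,dx+\cE(u,\varphi)\right)d\tau=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega\times I).
\]
A weak solution to \eqref{eq} is a time-independent weak solution to \eqref{peq} with $I=\R$ and time-independent $h$. Local boundedness is thus part of the definition; see \cite{BOS} for conditions under which it is automatic. The integrals in \eqref{class}, $T$ and $D_M$ are lower semicontinuous in $x$ by Fatou's lemma, so their suprema are measurable in $\tau$.

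\subsection{Technical results}
In this subsection we assume \eqref{power}--\eqref{gap} and work at a fixed time. The first lemma freezes the coefficient inside the ball, as in \cite{BOS,LOS}.

\begin{lemma}\label{lem.freeze}
Let $r\le1$, $0\le\xi\le3M$ and $x\in B_{4r}$. Then
\begin{equation}\label{near}
\frac{g(\xi)}{c\,r^n}\left(\frac r{|x-y|}\right)^{n+sp}\le h(x,y,\xi)\le\frac{c\,g(\xi)}{r^n}\left(\frac r{|x-y|}\right)^{n+q}\qquad\text{for }y\in B_{4r}\setminus\{x\},
\end{equation}
and
\begin{equation}\label{cut}
\int_{\R^n}H\left(x,y,\xi\min\left\{1,\tfrac{|x-y|}r\right\}\right)dy+\xi\int_{\R^n\setminus B_{r/2}(x)}h(x,y,\xi)\,dy\le c\,\xi g(\xi).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{gap}, $r^{\alpha-tq}\xi^{q-1}\le(3M)^{q-p}r^{-sp}\xi^{p-1}$. Hence \eqref{coef} shows that $g(\xi)$ is comparable to $r^{-sp}\xi^{p-1}+a(x,y)r^{-tq}\xi^{q-1}$ for $x,y\in B_{4r}$. Since $r/|x-y|\ge1/8$ and $sp,tq\le q$, this gives the upper bound in \eqref{near}, and also the lower bound when $tq\ge sp$. When $tq<sp$, we have $g(\xi)\le cr^{-sp}\xi^{p-1}$, and the lower bound comes from the first phase alone.

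Next let $\gamma\coloneqq(tq-sp)_+\in[0,\alpha]$. For all $y\in\R^n$,
\[
a(x,y)\le a(0,0)+L\min\{1,(|x|+|y|)^\alpha\}\le a(0,0)+c\max\{r,|x-y|\}^\gamma.
\]
Since $0<tq-\gamma\le sp$, integration in polar coordinates bounds the first term of \eqref{cut} by
\[
c\big(\xi^pr^{-sp}+a(0,0)\xi^qr^{-tq}+\xi^qr^{\gamma-tq}\big)\le c\,\xi g(\xi).
\]
The second term is at most $2^q$ times the first.
\end{proof}

For a function $u$ with $0\le u\le M$ in $B_{4r}$, we put $D\coloneqq D_M(u_+)$ and
\begin{equation}\label{def.F}
\begin{gathered}
P(z)\coloneqq\int_{\R^n\setminus B_{4r}}\left(\frac{u_+(y)^{p-1}}{|y|^{n+sp}}+a(z,y)\frac{u_+(y)^{q-1}}{|y|^{n+tq}}\right)dy,\\
F\coloneqq\fint_{B_{4r}}g(u)\,dy+\essinf_{z\in B_{4r}}P(z).
\end{gathered}
\end{equation}
The next lemma is where the idea of \cite[Lemma~5.4]{LOS} enters.

\begin{lemma}\label{lem.far}
Let $r\le1$, $0\le\xi\le3M$, $0<\kappa\le1$, and let $0\le u\le M$ in $B_{4r}$. For a.e.\ $x\in B_{3r}$,
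\begin{align}
\int_{\R^n}h(x,y,(u(y)-\xi)_+)\,dy&\ge\frac Fc-c\,g(\xi),\label{far.low}\\
\int_{\R^n\setminus B_{\kappa r/2}(x)}h(x,y,u_+(y))\,dy&\le c\,\kappa^{-n-q}(F+D),\label{far.up}\\
\int_{\R^n}h(x,y,u_-(y))\,dy&\le c\,T(u_-).\label{far.neg}
\end{align}
\end{lemma}
\begin{proof}
For $y\notin B_{4r}$ we have $|y|/4\le|x-y|\le2|y|$. This gives \eqref{far.neg}, and shows that $\int_{\R^n\setminus B_{4r}}h(x,y,u_+(y))\,dy$ is comparable to $P(x)$.

For \eqref{far.low} we use $u_+\le(u-\xi)_++\xi$ and \eqref{hom}. By \eqref{near}, the integral over $B_{4r}$ is at least $c^{-1}\fint_{B_{4r}}g(u)\,dy-cg(\xi)$. By \eqref{cut}, the integral over the complement is at least $c^{-1}P(x)-cg(\xi)$.

For $z\in B_{4r}$ we have $a(x,y)\le a(z,y)+|a(x,y)-a(0,y)|+|a(z,y)-a(0,y)|$. The definition of $D$ therefore yields
\[
P(x)\le(1+8LM^{q-p})P(z)+2D .
\]
Thus $P(x)\le c(F+D)$. Together with the upper bound in \eqref{near}, this proves \eqref{far.up}.
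\end{proof}

Since $a$ is only measurable in time, we justify energy estimates by mollifying in space, as is done for local equations in \cite{BGS}. Let $\eta_\varepsilon$ be a standard even mollifier supported in $B_\varepsilon$.

\begin{lemma}\label{lem.moll}
Let $U\Subset U'\subset B_4$ be balls and let $|f|\le M$ in $U'$. Then $\cH(f*\eta_\varepsilon;U)\le c\,\cH(f;U')$ whenever $0<2\varepsilon<\min\{1,\operatorname{dist}(U,\partial U')\}$.
\end{lemma}
\begin{proof}
Let $x,y\in U$ with $|x-y|\ge\varepsilon$. By \eqref{gap}, $\varepsilon^\alpha|x-y|^{-tq}\le c|x-y|^{-sp}$. Hence $H(x,y,\xi)\le cH(x-z,y-z,\xi)$ for $|z|\le\varepsilon$ and $|\xi|\le2M$. By Jensen's inequality, these pairs contribute at most $c\,\cH(f;U')$.

If $|x-y|<\varepsilon$, then
\[
|f*\eta_\varepsilon(x)-f*\eta_\varepsilon(y)|\le c\,\frac{|x-y|}\varepsilon\,d(x),\qquad d(x)\coloneqq\fint_{B_{2\varepsilon}(x)}|f(x)-f(z)|\,dz.
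\]
We apply \eqref{cut}, Jensen's inequality and \eqref{near}, all relative to the ball $B_\varepsilon(x)$:
\begin{align*}
\int_{B_\varepsilon(x)}H\big(x,y,f*\eta_\varepsilon(x)-f*\eta_\varepsilon(y)\big)\,dy&\le c\,d(x)\,g_{B_\varepsilon(x)}(d(x))\\
&\le c\int_{B_{2\varepsilon}(x)}H(x,z,f(x)-f(z))\,dz.
\end{align*}
It remains to integrate over $x\in U$.
\end{proof}

We close with two classical iteration facts.

\begin{lemma}[{\cite[Lemmas~7.1 and 6.1]{Giu}}]\label{lem.iter}
Let $C,\beta,\chi>0$ and $b>1$.
\begin{enumerate}
\item If $y_i\ge0$, $y_{i+1}\le Cb^iy_i^{1+\beta}$ and $y_0\le C^{-1/\beta}b^{-1/\beta^2}$, then $y_i\to0$.
\item If $Z:[0,1]\to[0,\infty)$ is bounded and $Z(\sigma)\le\frac34Z(\sigma')+C(\sigma'-\sigma)^{-\chi}$ for all $\sigma<\sigma'$, then $Z(0)\le c(\chi)C$.
\end{enumerate}
\end{lemma}

\section{A De Giorgi lemma with moving levels}\label{sec.DG}
In this section and the next, \eqref{power}--\eqref{gap} hold, $r\le1$, and $u$ is a weak solution to \eqref{peq} with $0\le u\le M$ in $B_{4r}\times[\tau_1,\tau_2]\Subset\Omega\times I$. There is no further restriction on $p$. We let $v$ stand for either $u$ or $-u$. Given a radius $R\le3r$ and a level $\ell=\ell(\tau)$, we set
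\[
\cR_\ell(x,\tau)\coloneqq\int_{\R^n\setminus B_R}h(x,y,(v(y)-\ell)_+)\,dy-\frac12\int_{\R^n}h(x,y,(v(y)-\ell)_-)\,dy\qquad(x\in B_R).
\]
This quantity may equal $-\infty$, and we use the convention $0\cdot\infty=0$. It is nonincreasing in $\ell$.

\begin{lemma}\label{lem.cacc}
Let $\ell$ be absolutely continuous on $[\tau_1,\tau_2]$, and suppose that $w\coloneqq(v-\ell)_+\le\xi\le3M$ in $B_R\times(\tau_1,\tau_2)$. Let $\phi:\R^n\to[0,1]$ be Lipschitz, with compact support in $B_R$ and $|D\phi|\le\lambda/r$ for some $\lambda\ge1$. Let $\zeta=\zeta(\tau)\ge0$ be Lipschitz and nondecreasing. Then, for all $\bar\tau\in[\tau_1,\tau_2]$,
\begin{align*}
&\left[\frac12\int w^2\phi^q\zeta\,dx\right]_{\tau_1}^{\bar\tau}+\frac14\int_{\tau_1}^{\bar\tau}\zeta\,\cH(w;\{\phi=1\})\,d\tau\\
&\qquad\le\int_{\tau_1}^{\bar\tau}\big(c\lambda^q\xi g(\xi)\zeta+\xi^2\zeta'\big)\,|\{w\phi>0\}|\,d\tau+\int_{\tau_1}^{\bar\tau}\!\int w\phi^q\zeta\,(\cR_\ell-\ell')\,dx\,d\tau.
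\end{align*}
\end{lemma}
\begin{proof}
\textit{Step 1: An energy identity.} We claim that
\begin{equation}\label{identity}
\left[\frac12\int w^2\phi^q\zeta\,dx\right]_{\tau_1}^{\bar\tau}+\int_{\tau_1}^{\bar\tau}\zeta\,\cE(v,w\phi^q)\,d\tau=\int_{\tau_1}^{\bar\tau}\!\int\left(\frac12w^2\zeta'-w\zeta\ell'\right)\phi^q\,dx\,d\tau.
\end{equation}
Let $v_\varepsilon\coloneqq v*\eta_\varepsilon$ be the mollification in space, with $\varepsilon$ small. For $x\in B_R$, the function $v_\varepsilon(x,\cdot)$ is continuous and has weak derivative $-\cE(v,\eta_\varepsilon(x-\cdot))$. By \eqref{class}, this derivative is bounded, uniformly in $x$, by an integrable function of $\tau$. The chain rule and Fubini's theorem then give \eqref{identity} with $w$ replaced by $(v_\varepsilon-\ell)_+$, and with $\cE(v,w\phi^q)$ replaced by $\cE(v,\varphi_\varepsilon)$, where
\[
\varphi_\varepsilon\coloneqq\big((v_\varepsilon-\ell)_+\phi^q\big)*\eta_\varepsilon.
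\]
The functions $\varphi_\varepsilon$ are uniformly bounded and vanish outside a fixed compact subset of $B_R$. Along a sequence $\varepsilon\to0$ they converge a.e.\ to $w\phi^q$. Two applications of Lemma~\ref{lem.moll} show that $\int_{\tau_1}^{\tau_2}\cH(\varphi_\varepsilon;B_R)\,d\tau$ is bounded. Thus the differences $\varphi_\varepsilon(x)-\varphi_\varepsilon(y)$ converge weakly in both $L^p(K_{sp}\,dx\,dy\,d\tau)$ and $L^q(aK_{tq}\,dx\,dy\,d\tau)$ on $B_R\times B_R\times(\tau_1,\tau_2)$. This allows us to pass to the limit in the part of $\cE$ over $B_R\times B_R$. In the remaining part we use dominated convergence and \eqref{class}. The other terms converge because $v_\varepsilon(\cdot,\tau)\to v(\cdot,\tau)$ in $L^2(B_R)$, boundedly, for every $\tau$.

\textit{Step 2: A lower bound for $\cE$.} Fix a time, put $\tilde w\coloneqq(v-\ell)_-$, and abbreviate $h(\cdot)=h(x,y,\cdot)$ and $H(\cdot)=H(x,y,\cdot)$. For $x,y\in B_R$ with $v(x)\ge v(y)$, let
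\[
Q\coloneqq h(v(x)-v(y))\big(w(x)\phi^q(x)-w(y)\phi^q(y)\big).
\]
If $v(x)\le\ell$, then $Q=0$. If $v(x)>\ell\ge v(y)$, then
\[
Q=h(w(x)+\tilde w(y))\,w(x)\phi^q(x)\ge\tfrac12H(w(x)-w(y))\phi^q(x)+\tfrac12h(\tilde w(y))\,w(x)\phi^q(x).
\]
If $v(y)>\ell$, put $d\coloneqq w(x)-w(y)$ and $e\coloneqq2q\xi|\phi(x)-\phi(y)|$. Then
\[
Q\ge h(d)\phi^{q-1}(y)\left(d\phi(y)-\frac e2\right)\ge\frac12H(d)\phi^q(y)-\frac12H(e).
\]
The last inequality is clear when $d\phi(y)\ge e$. Otherwise it follows from $h(d)\phi^{q-1}(y)\le h(d\phi(y))\le h(e)$. In this third case, $e\ne0$ only if $x$ or $y$ lies in $\{w\phi>0\}$. Moreover, $e\le2q\lambda\xi\min\{1,|x-y|/r\}$.

Finally, if $w(x)\phi(x)>0$ and $y\notin B_R$, then $h(v(x)-v(y))\ge h(\tilde w(y))-h(w(y))$. Integrating these inequalities, and using symmetry and \eqref{cut}, we obtain
\[
\cE(v,w\phi^q)\ge\frac14\cH(w;\{\phi=1\})-\int w\phi^q\cR_\ell\,dx-c\lambda^q\xi g(\xi)\,|\{w\phi>0\}|.
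\]
Inserting this into \eqref{identity} proves the lemma.
\end{proof}

From now on, $N\coloneqq q\left(1+\frac n{sp}\right)$. Note that $N\ge n+q$.

\begin{lemma}\label{lem.DG}
Let $r\le\rho<R\le3r$, $0<\kappa\le\min\{1,(R-\rho)/r\}$, $0<\xi\le3M$ and $\Lambda\ge0$. Let $\ell$ be absolutely continuous, with
\begin{equation}\label{drift}
v\le\ell+\xi\ \text{ in }B_R\times(\tau_1,\tau_2),\qquad\cR_\ell\le\ell'+\Lambda g(\xi)\ \text{ a.e.\ in }B_{(\rho+R)/2}\times(\tau_1,\tau_2).
\end{equation}
There is $\varepsilon_0\equiv\varepsilon_0(\data,M,\Lambda)>0$ such that, if
\begin{equation}\label{small}
\frac1{\xi r^n}\int_{\tau_1}^{\tau_2}g(\xi)\,|B_R\cap\{v>\ell\}|\,d\tau\le\varepsilon_0\kappa^N,
\end{equation}
then $v(\cdot,\bar\tau)\le\ell(\bar\tau)+\xi/2$ a.e.\ in $B_\rho$ for every $\bar\tau\in[\tau_1,\tau_2]$ such that
\begin{enumerate}
\item either $\int_{\tau_1}^{\bar\tau}g(\xi)\,d\tau>\kappa\xi$,
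\item or $v(\cdot,\tau_1)\le\ell(\tau_1)$ a.e.\ in $B_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, constants may also depend on $\Lambda$.

\textit{Step 1: Energy bounds.} For $j\ge0$ set
\begin{gather*}
\rho_j\coloneqq\rho+2^{-j-1}(R-\rho),\qquad\ell_j\coloneqq\ell+(1-2^{-j})\frac\xi2,\qquad w_j\coloneqq(v-\ell_j)_+,\\
\phi_j(x)\coloneqq\min\left\{1,\frac{(\rho_j-|x|)_+}{\rho_j-\rho_{j+1}}\right\},\qquad A_j(\tau)\coloneqq B_{\rho_j}\cap\{w_j(\cdot,\tau)>0\}.
\end{gather*}
In case (1), let $\theta(\bar\tau)\coloneqq\xi^{-1}\int_{\tau_1}^{\bar\tau}g(\xi)\,d\tau$ and
\[
\theta_j\coloneqq(1-2^{-j})\kappa,\qquad I_j\coloneqq\{\theta\ge\theta_j\},\qquad\zeta_j\coloneqq\min\{1,2^{j+1}\kappa^{-1}(\theta-\theta_j)_+\}.
\]
In case (2), let $I_j\coloneqq[\tau_1,\tau_2]$ and $\zeta_j\coloneqq1$. In both cases $\zeta_j=1$ on $I_{j+1}$, $\zeta_j=0$ outside $I_j$, $0\le\zeta_j'\le2^{j+1}\kappa^{-1}g(\xi)/\xi$, and $w_j\phi_j\zeta_j=0$ at time $\tau_1$. The numbers
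\[
Y_j\coloneqq\frac1{\xi r^n}\int_{I_j}g(\xi)\,|A_j(\tau)|\,d\tau
\]
are nonincreasing, and $Y_0\le\varepsilon_0\kappa^N$. Since $\cR_{\ell_j}-\ell_j'\le\cR_\ell-\ell'\le\Lambda g(\xi)$ on $B_{\rho_j}$, Lemma~\ref{lem.cacc} with $\lambda=2^{j+2}/\kappa$ gives
\begin{equation}\label{energy}
\sup_{\tau\in I_{j+1}}\int_{B_{\rho_{j+1}}}w_j^2\,dx+\int_{I_{j+1}}\cH(w_j;B_{\rho_{j+1}})\,d\tau\le c\,2^{jq}\kappa^{-q}\xi^2r^nY_j.
\end{equation}
As $w_j\ge2^{-j-2}\xi$ on $A_{j+1}(\tau)$, it follows that
\begin{equation}\label{slice}
|A_{j+1}(\tau)|\le\mu r^n\quad\text{for }\tau\in I_{j+1},\qquad\text{where }\mu\coloneqq c\,2^{j(q+2)}\kappa^{-q}Y_j.
\end{equation}

\textit{Step 2: Iteration.} With $\beta\coloneqq sp/n$, we claim that
\begin{equation}\label{recursion}
Y_{j+2}\le c\,2^{2jq}\kappa^{-q}\mu^\beta Y_j.
\end{equation}
We may assume $\mu>0$. Define $d$ by $|B_d|=2^{n+1}\mu r^n$. If $d>r$, then $\mu\ge1/c$, and \eqref{recursion} follows from $Y_{j+2}\le Y_j$.

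Suppose that $d\le r$, and let $\tau\in I_{j+2}$ and $x\in A_{j+2}(\tau)$. The set $B_d(x)\cap B_{\rho_{j+2}}$ contains a ball of radius $d/2$, whose measure is $2\mu r^n$. By \eqref{slice}, $w_{j+1}$ vanishes on a subset of this ball of measure at least $\mu r^n$. On the other hand, $w_{j+1}(x)\ge2^{-j-3}\xi$. Hence \eqref{hom} and \eqref{near} give
\[
\cH(w_{j+1};B_{\rho_{j+2}})\ge\frac{\xi g(\xi)}{c\,2^{jq}}\,\mu\left(\frac rd\right)^{n+sp}|A_{j+2}(\tau)|\ge\frac{\xi g(\xi)}{c\,2^{jq}\mu^\beta}\,|A_{j+2}(\tau)|.
\]
Integrating over $I_{j+2}$ and using \eqref{energy} with index $j+1$, we get \eqref{recursion}.

Thus $Y_{j+2}\le c\,b^j\kappa^{-q(1+\beta)}Y_j^{1+\beta}$ with $b\equiv b(\data)>1$. Since $N=q(1+\beta)/\beta$, Lemma~\ref{lem.iter}(1) shows that $Y_{2j}\to0$ if $\varepsilon_0$ is small. This proves the assertion for a.e.\ admissible $\bar\tau$. Continuity in $L^2$ extends it to every admissible $\bar\tau$.
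\end{proof}

\section{Expansion of positivity and reduction of the supremum}\label{sec.pos}
We now apply Lemma~\ref{lem.DG}, first to $-u$ and then to $u$. The quantities $F$, $D$ and $T(u_-)$ are evaluated at $u(\cdot,\tau)$. They are integrable on $(\tau_1,\tau_2)$ by \eqref{class}.

\begin{lemma}\label{lem.low}
There exist $\delta\in(0,1)$ and $\Gamma\ge1$, depending only on $\data$ and $M$, such that if $0<k\le M$ and
\[
\int_{\tau_1}^{\tau_2}g(k)\,d\tau\le\delta k,\qquad\int_{\tau_1}^{\tau_2}T(u_-)\,d\tau\le\delta k,\qquad\int_{\tau_1}^{\tau_2}F\,d\tau\ge\Gamma k,
\]
then $u(\cdot,\tau_2)\ge5k/4$ a.e.\ in $B_r$.
\end{lemma}
\begin{proof}
Take $v=-u$, $\xi=3k$, $\rho=r$, $R=3r$ and $\kappa=1$. For any level $\ell\ge-\xi$ we have
\[
(v-\ell)_+\le\xi+u_-,\qquad(v-\ell)_-\ge(u-\xi)_+.
\]
By \eqref{cut}, \eqref{far.low} and \eqref{far.neg}, there is $c_1\equiv c_1(\data,M)\ge1$ such that
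\[
\cR_\ell\le c_1T(u_-)-\frac F{c_1}+c_1g(\xi)\qquad\text{a.e.\ in }B_{2r}\times(\tau_1,\tau_2).
\]
Choose $\Gamma\coloneqq3c_1$ and
\[
\ell(\bar\tau)\coloneqq\int_{\tau_1}^{\bar\tau}\big(c_1T(u_-)-\vartheta F\big)\,d\tau,\qquad\vartheta\coloneqq3k\left(\int_{\tau_1}^{\tau_2}F\,d\tau\right)^{-1}\le\frac1{c_1}.
\]
Then $\ell\ge-\xi$, and \eqref{drift} holds with $\Lambda=c_1$. Moreover, $v(\cdot,\tau_1)\le0=\ell(\tau_1)$ in $B_R$. The left-hand side of \eqref{small} is at most $c\delta$. For small $\delta$, Lemma~\ref{lem.DG}(2) therefore yields
\[
u(\cdot,\tau_2)\ge-\ell(\tau_2)-\frac{3k}2\ge\left(\frac32-c_1\delta\right)k\ge\frac{5k}4\qquad\text{a.e.\ in }B_r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.up}
There exists $\varepsilon_1\equiv\varepsilon_1(\data,M)\in(0,1)$ with the following property. Let $r\le\rho<R\le2r$, $0<\kappa\le(R-\rho)/r$ and $0<S\le M$. Suppose that
\[
u\le S\ \text{ in }B_R\times(\tau_1,\tau_2),\qquad\int_{\tau_1}^{\tau_2}(F+D)\,d\tau\le\varepsilon_1\kappa^NS.
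\]
Then $u(\cdot,\bar\tau)\le3S/4$ a.e.\ in $B_\rho$ for every $\bar\tau\le\tau_2$ with $\int_{\tau_1}^{\bar\tau}g(S)\,d\tau>\kappa S$.
\end{lemma}
\begin{proof}
Take $v=u$, $\xi=S$ and, with the constant $c$ of \eqref{far.up},
\[
\ell(\bar\tau)\coloneqq\frac S8+c\,\kappa^{-n-q}\int_{\tau_1}^{\bar\tau}(F+D)\,d\tau.
\]
Since $N\ge n+q$, we have $S/8\le\ell\le S/4$ for small $\varepsilon_1$. If $x\in B_{(\rho+R)/2}$ and $y\notin B_R$, then $|x-y|\ge\kappa r/2$. Hence \eqref{far.up} gives \eqref{drift} with $\Lambda=0$. Furthermore,
\[
g(S)\,|B_R\cap\{u>\ell\}|\le8^{q-1}\int_{B_R}g(u)\,dx\le cr^nF,
\]
so \eqref{small} holds for small $\varepsilon_1$. Lemma~\ref{lem.DG}(1) gives $u\le S/4+S/2$ on the required set.
\end{proof}

\section{Proof of Theorems \ref{thm.H} and \ref{thm.P}}\label{sec.main}
\subsection{The stationary equation}
A solution to \eqref{eq} solves \eqref{peq} on every time interval, so we may adapt the interval to each level.

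\begin{proof}[Proof of Theorem~\ref{thm.H}]
Let $k>0$ satisfy $k\ge\essinf_{B_r}u$ and $g(k)\ge T(u_-)$. We show that $\esssup_{B_r}u\le ck$, provided that either $g(k)\ge D$ or $sp>n$. Taking the infimum over $k$ then gives \eqref{H.general}, and also \eqref{H.full} in case (2). Case (1) follows from \eqref{H.general} and \eqref{D0}. We may assume $k\le M$.

\textit{Step 1: A bound for $F$.} On the time interval $[0,\delta k/g(k)]$, the first two hypotheses of Lemma~\ref{lem.low} hold and its conclusion fails. So the third hypothesis fails, and therefore
\begin{equation}\label{F.bound}
F\le\frac\Gamma\delta\,g(k).
\end{equation}

\textit{Step 2: The case $g(k)\ge D$.} Put $Z(\sigma)\coloneqq\esssup_{B_{(1+\sigma)r}}u$ for $\sigma\in[0,1]$. Given $\sigma<\sigma'$, let $\kappa\coloneqq\sigma'-\sigma$ and $S\coloneqq Z(\sigma')$. Suppose that $S\ge C\kappa^{-N/(p-1)}k$ for some $C\ge1$. By \eqref{hom} and \eqref{F.bound},
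\[
F+D\le c\,g(k)\le c\,C^{1-p}\kappa^Ng(S).
\]
If $C\equiv C(\data,M)$ is large, Lemma~\ref{lem.up} applies on the time interval $[0,2S/g(S)]$ and gives $Z(\sigma)\le3S/4$. In all cases, therefore,
\[
Z(\sigma)\le\frac34Z(\sigma')+C(\sigma'-\sigma)^{-N/(p-1)}k.
\]
Lemma~\ref{lem.iter}(2) gives $Z(0)\le ck$.

\textit{Step 3: The case $sp>n$.} We may assume $S\coloneqq\esssup_{B_r}u\ge k$. Apply Lemma~\ref{lem.cacc} with $v=-u$, $\ell=-S$, $\xi=S$, $R=3r$ and $\zeta=1$. We take $\phi=1$ on $B_{2r}$, with support in $\overline{B_{5r/2}}$ and $|D\phi|\le2/r$. The first term of the estimate vanishes, because $w=(S-u)_+$ does not depend on time. By \eqref{cut} and \eqref{far.neg}, $\cR_\ell\le cg(S)+cT(u_-)\le cg(S)$ on the support of $\phi$. Hence $\cH(w;B_{2r})\le cr^nSg(S)$.

For $0\le d\le S$ we have $d\,g(d)\ge(d/S)^qS\,g(S)$. So \eqref{near} gives
\[
\int_{B_{2r}}\int_{B_{2r}}\frac{|w(x)-w(y)|^q}{|x-y|^{n+sp}}\,dx\,dy\le c\,r^{n-sp}S^q.
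\]
Thus $w(r\,\cdot)/S$ has norm at most $c$ in $W^{sp/q,q}(B_2)$. Since $sp>n$, this space embeds continuously into $C^{0,(sp-n)/q}(\overline{B_2})$ by \cite[Theorem~8.2]{DPV}. As $\essinf_{B_r}w=0$, it follows that $u\ge S/2$ on a ball of radius $r/c$ contained in $B_{2r}$. Therefore $g(S)\le cF\le cg(k)$ by \eqref{F.bound}, and \eqref{hom} yields $S\le ck$.
\end{proof}

\subsection{The evolution equation}
Now the time interval is prescribed, and the assumption $p\ge2$ ensures that it is long enough for all higher levels.

\begin{proof}[Proof of Theorem~\ref{thm.P}]
Let $\delta$ be as in Lemma~\ref{lem.low}. We may assume $k\le M$. Since $\essinf_{B_r}u(\cdot,\tau_2)\le k$, that lemma and \eqref{intrinsic} imply
\[
\int_{\tau_1}^{\tau_2}(F+D)\,d\tau\le(\Gamma+1)k.
\]
For $\sigma\in[0,1]$, define $\tau^\sigma$ and $Z(\sigma)$ by
\[
\int_{\tau_1}^{\tau^\sigma}g(k)\,d\tau=(1-\sigma)\frac{\delta k}2,\qquad Z(\sigma)\coloneqq\esssup_{B_{(1+\sigma)r}\times(\tau^\sigma,\tau_2)}u.
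\]
In particular, $\tau^0=\tau_*$. Given $\sigma<\sigma'$, let $\kappa\coloneqq(\sigma'-\sigma)\delta/2$ and $S\coloneqq Z(\sigma')$. Suppose that $S\ge\varepsilon_1^{-1}(\Gamma+1)\kappa^{-N}k$. Then $S\ge k$, and since $p\ge2$, we have $g(S)/S\ge g(k)/k$ at every time. Thus
\[
\int_{\tau^{\sigma'}}^{\bar\tau}g(S)\,d\tau>\kappa S\qquad\text{for }\bar\tau>\tau^\sigma.
\]
Lemma~\ref{lem.up} on $[\tau^{\sigma'},\tau_2]$ gives $Z(\sigma)\le3S/4$. In all cases, $Z(\sigma)\le\frac34Z(\sigma')+c(\sigma'-\sigma)^{-N}k$. By Lemma~\ref{lem.iter}(2), $Z(0)\le ck$.
\end{proof}

\section{Proof of Theorem \ref{thm.S}}\label{sec.sharp}
In this section the kernels are the model ones, $\Omega=B_{5r}$, and $c$ does not depend on $M$. Let $E$ be a ball at positive distance from $\Omega$. The function $M\chi_E$ has finite energy \eqref{functional}. By truncation and the direct method, \eqref{functional} has a minimizer $u$ among the functions equal to $M\chi_E$ outside $\Omega$, and $0\le u\le M$. It satisfies $\cE(u,\varphi)=0$ for every bounded $\varphi$ of finite energy that vanishes outside $\Omega$. In particular, $u$ is a weak solution to \eqref{eq}. All our examples are of this form.

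\subsection{The upper bound on $tq$}
Here the second phase ties part of the ball to a region where $u=0$.

\begin{proof}[Proof of Theorem~\ref{thm.S}(1)]
Take
\[
a(x,y)\coloneqq\min\{1,(x_1)_+,(y_1)_+\}^\alpha,\qquad M=1,\qquad E=B_r(-8re_1),\qquad r\le1.
\]
As $a(x,y)=0$ for $y\in E$, the energy of $\chi_E$ is at most $cr^{n-sp}$, and so is that of $u$. For $x\in B_r\cap\{x_1>r/2\}$ and $y\in B_r(8re_1)$, we have $a(x,y)\ge(r/2)^\alpha$ and $u(y)=0$. Hence
\[
r^{n+\alpha-tq}\Big(\essinf_{B_r}u\Big)^q\le c\,r^{n-sp},
\]
and $\essinf_{B_r}u\to0$ as $r\to0$.

In $\Omega\cap\{x_1<0\}$, on the other hand, $u$ solves \eqref{eq} with $a\equiv0$. For that equation we may take $(t,q)=(s,p)$, so that \eqref{gap} holds. Apply \eqref{F.bound} on the ball $B'\coloneqq B_{r/10}(-re_1/2)\subset B_r$. The set $E$ contributes at least $r^{-sp}/c$ to $F$, while $g_{B'}(k)\le cr^{-sp}k^{p-1}$. Thus $\essinf_{B'}u\ge1/c$, with $c$ independent of $r$. Letting $r\to0$ completes the proof.
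\end{proof}

\subsection{The lower bound on $tq$ and global boundedness}
Here the second phase concentrates the far field on a set of small capacity. For linear operators, failures of the Harnack inequality caused by irregular long-range interactions are known from \cite{BK}.

\begin{proof}[Proof of Theorem~\ref{thm.S}(2) and (3)]
\textit{Step 1: The coefficient.} Let $r=1$. In case (2), fix $\gamma\in(0,1]$ with $\gamma(n+\alpha)\le sp-tq$. In case (3), let $\gamma=1$. Define
\[
\omega(y)\coloneqq\min\{|y|^{-\gamma},(|y|-5)_+\},\qquad a(x,y)\coloneqq\tfrac12(\omega(y)-|x|)_+^\alpha+\tfrac12(\omega(x)-|y|)_+^\alpha.
\]
Since $0\le\omega\le1$ and $\omega$ is $1$-Lipschitz, \eqref{coef} holds with $L=1$. For $x\in\Omega=B_5$ we have $a(x,y)=\frac12(\omega(y)-|x|)_+^\alpha$, which vanishes unless $|x|<1$ and $|y|>5$.

Let $|z|\ge10$ and $\rho\coloneqq\omega(z)=|z|^{-\gamma}$. Choose $M\ge1$ such that
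\begin{equation}\label{choice}
\rho^{n+\alpha}M^{q-p}|z|^{sp-tq}\ge1.
\end{equation}
In case (2) we take $M=1$. In case (3) a large $M$ works, because $p<q$. For $x\in\Omega$, write
\[
h(x,z,M)=\frac{M^{p-1}}{|x-z|^{n+sp}}+\frac{(\rho-|x|)_+^\alpha M^{q-1}}{2|x-z|^{n+tq}}\eqqcolon\mu_1(x)+\mu_2(x),\qquad\mathfrak m\coloneqq\int_{B_\rho}\mu_2\,dx.
\]
By \eqref{choice}, $\mu_1\le c\,\mathfrak m$ in $\Omega$. Here and below, $c$ is independent of $z$ and $M$.

\textit{Step 2: Reduction to one phase.} Let $E=B_\varepsilon(z)$ with $\varepsilon\le1$, and let $u$ be the corresponding minimizer. We write $C$ for constants that may depend on $z$ and $M$, but not on $\varepsilon$. Test the equation with $(u-k)_+\chi_\Omega$, where $k>0$. The part over $\Omega\times\Omega$ is nonnegative, so
\[
\int_\Omega(u-k)_+\left(\int_{\R^n\setminus(\Omega\cup E)}h(x,y,u(x))\,dy-\int_Eh(x,y,M-u(x))\,dy\right)dx\le0.
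\]
Where $u>k$, the bracket is at least $k^{p-1}/C-C|E|$. Consequently,
\begin{equation}\label{tiny}
0\le u\le C|E|^{1/(p-1)}\qquad\text{in }\Omega.
\end{equation}

Let $\cE_0$ denote the form $\cE$ with $a\equiv0$, and let $[\,\cdot\,]$ be the Gagliardo seminorm of $W^{s,p}(\R^n)$. The function $v\coloneqq(\mathfrak m|E|)^{-1/(p-1)}u\chi_\Omega$ satisfies
\begin{equation}\label{onephase}
\cE_0(v,\varphi)=\int_\Omega f\varphi\,dx
\end{equation}
for all bounded $\varphi\in W^{s,p}(\R^n)$ vanishing outside $\Omega$, where
\[
\mathfrak m|E|f(x)=\int_Eh(x,y,M-u(x))\,dy+\int_E\frac{u(x)^{p-1}}{|x-y|^{n+sp}}\,dy-\int_{\R^n\setminus(\Omega\cup E)}\frac{a(x,y)u(x)^{q-1}}{|x-y|^{n+tq}}\,dy.
\]
In the last integral, $|x-y|\ge4$ wherever $a\ne0$. By \eqref{tiny} and $p<q$, the last two terms are therefore $o(|E|)$ as $\varepsilon\to0$, uniformly in $\Omega$. It follows that $f\to(\mu_1+\mu_2)/\mathfrak m$ uniformly. Since $\inf_\Omega\mu_1>0$, for all small $\varepsilon$ we have
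\begin{equation}\label{source}
\frac{\mu_2}{2\mathfrak m}\le f\le c+\frac{2\mu_2}{\mathfrak m}\qquad\text{in }\Omega.
\end{equation}

\textit{Step 3: Three test functions.} If $\varphi$ vanishes outside $\Omega$, the interaction between $\Omega$ and $B_7\setminus B_6$ shows that $\|\varphi\|_{L^p(\Omega)}\le c[\varphi]$. Let $k\coloneqq\essinf_{B_1}v$. Testing \eqref{onephase} with $\min\{v,k\}$ gives
\[
k^p\le c[\min\{v,k\}]^p\le c\,\cE_0(v,\min\{v,k\})\le ck.
\]
Hence $\essinf_{B_1}v\le c$. Testing with $v$, and recalling that $\mu_2$ is supported in $B_1$, gives
\begin{equation}\label{test.v}
[v]^p\le c[v]+c\esssup_{B_1}v.
\end{equation}
Finally, let $0\le\phi\in C_c^\infty(B_1)$ with $\phi=1$ on $B_\rho$. Testing with $\phi$, and using \eqref{source} and H\"older's inequality, gives
\begin{equation}\label{test.phi}
1\le[v]^{p-1}[\phi].
\end{equation}

We can make $[\phi]$ arbitrarily small by taking $\rho$ small. Indeed, let $0\le\psi\in C_c^\infty(B_1)$ equal $1$ near the origin. Since $sp\le n$, the sequence $\psi(i\,\cdot)$, $i\in\mathbb N$, is bounded in $W^{s,p}(\R^n)$. It tends to zero in $L^p$, hence weakly in $W^{s,p}(\R^n)$. By Mazur's lemma, suitable convex combinations tend to zero strongly, and each of them equals $1$ near the origin.

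By \eqref{test.v} and \eqref{test.phi}, $\esssup_{B_1}v$ is as large as we wish once $|z|$ is large, while $\essinf_{B_1}v\le c$. Given $j$, we may therefore fix $z$ and $M$ so that $\esssup_{B_1}u>j\essinf_{B_1}u$ for all small $\varepsilon$. In case (2) we have $u\le1$ in $\R^n$, and the proof is finished. In case (3), \eqref{tiny} lets us choose $\varepsilon$ so small that $u\le1/j$ in $\Omega$ and $M^j|E|\le1/j$. The resulting solutions $u_j$ tend to zero in every $L^m(\R^n)$ with $m<\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCM} P. Baroni, M. Colombo and G. Mingione, \emph{Harnack inequalities for double phase functionals}, Nonlinear Anal. \textbf{121} (2015), 206--222.
\bibitem{BK} R. F. Bass and M. Kassmann, \emph{Harnack inequalities for non-local operators of variable order}, Trans. Amer. Math. Soc. \textbf{357} (2005), 837--850.
\bibitem{BGS} M. Bul\'\i\v cek, P. Gwiazda and J. Skrzeczkowski, \emph{Parabolic equations in Musielak--Orlicz spaces with discontinuous in time $N$-function}, J. Differential Equations \textbf{290} (2021), 17--56.
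\bibitem{BKS} S.-S. Byun, H. Kim and K. Song, \emph{Nonlocal Harnack inequality for fractional elliptic equations with Orlicz growth}, Bull. Lond. Math. Soc. \textbf{55} (2023), 2382--2399.
\bibitem{BOS} S.-S. Byun, J. Ok and K. Song, \emph{H\"older regularity for weak solutions to nonlocal double phase problems}, J. Math. Pures Appl. \textbf{168} (2022), 110--142.
\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.
\bibitem{CDS} F. M. Cassanello, F. De Filippis and C. Stanko, \emph{No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations}, arXiv:2611.39914.
\bibitem{CKW} J. Chaker, M. Kim and M. Weidner, \emph{Harnack inequality for nonlocal problems with non-standard growth}, Math. Ann. \textbf{386} (2023), 533--550.
\bibitem{ChKW} Z.-Q. Chen, T. Kumagai and J. Wang, \emph{Stability of parabolic Harnack inequalities for symmetric non-local Dirichlet forms}, J. Eur. Math. Soc. \textbf{22} (2020), 3747--3803.
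\bibitem{CM} M. Colombo and G. Mingione, \emph{Bounded minimisers of double phase variational integrals}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 219--273.
\bibitem{Coz} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. \textbf{272} (2017), 4762--4837.
\bibitem{DP} C. De Filippis and G. Palatucci, \emph{H\"older regularity for nonlocal double phase equations}, J. Differential Equations \textbf{267} (2019), 547--586.
\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, \emph{Nonlocal Harnack inequalities}, J. Funct. Anal. \textbf{267} (2014), 1807--1836.
\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.
\bibitem{FZ1} Y. Fang and C. Zhang, \emph{On the weak Harnack inequalities for nonlocal double phase problems}, arXiv:2405.19738.
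\bibitem{FZ2} Y. Fang and C. Zhang, \emph{Harnack-type estimates for nonlocal double phase functionals}, arXiv:2609.27957.
\bibitem{Giu} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.
\bibitem{Kas} M. Kassmann, \emph{A new formulation of Harnack's inequality for nonlocal operators}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 637--640.
\bibitem{KW} M. Kassmann and M. Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, Duke Math. J. \textbf{173} (2024), 3413--3451.
\bibitem{Kim} Y.-C. Kim, \emph{Nonlocal Harnack inequalities for nonlocal double phase equations I; with positive bounded modulating coefficient with no H\"older condition}, arXiv:2509.07433.
\bibitem{LOS} H.-S. Lee, J. Ok and K. Song, \emph{Regularity for mixed-order nonlinear fractional equations with degenerate coefficients}, arXiv preprint, December 2025.
\bibitem{Pra} H. Prasad, \emph{Harnack inequality for parabolic fractional $p$-Laplace equations}, arXiv:2609.15694.
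\bibitem{SSY} M. Savchenko, I. Skrypnik and Y. Yevgenieva, \emph{Harnack-type inequalities for nonlocal doubly nonlinear parabolic equations}, arXiv:2610.23261.
\bibitem{SV} O. Savin and E. Valdinoci, \emph{Density estimates for a nonlocal variational model via the Sobolev inequality}, SIAM J. Math. Anal. \textbf{43} (2011), 2675--2687.
\end{thebibliography}

\end{document}
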